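\documentclass{amsart}
\usepackage{mathtools, mathrsfs, amssymb, amsthm, enumerate, hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\cB{\mathscr{B}}
\newcommand\cG{\mathscr{G}}
\newcommand\cH{\mathscr{H}}
\newcommand\cL{\mathscr{L}}
\newcommand\cO{\mathscr{O}}
\newcommand\cT{\mathscr{T}}
\newcommand\cV{\mathscr{V}}
\newcommand\cW{\mathscr{W}}
\newcommand\mmu{\boldsymbol{\mu}}
\newcommand\rH{\operatorname{H}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\pic{\operatorname{Pic}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\End{\operatorname{End}}
\newcommand\gal{\operatorname{Gal}}
\newcommand\isom{\underline{\operatorname{Isom}}}

\begin{document}

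\title[Finite covers of gerbes and neutral representations]{Finite covers of gerbes\\ and neutral representations\\ of diagonalizable group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bresciani, Vistoli and Yang have found a general criterion for a representation of a finite diagonalizable group scheme to be neutral. We give a short proof of it that uses no cohomology classes: we write down a finite scheme mapping to the gerbe, and compute its degree. The argument works for every finite group scheme, commutative or not.

We also correct and reprove their companion theorem on the descent of characters, and recover their criterion for cyclic groups.
\end{abstract}

\maketitle

\section{Introduction}

The problem of deciding whether a variety has a model over its field of moduli goes back to Matsusaka \cite{Ma} and Shimura \cite{Sh}. Building on work of D\`ebes and Emsalem \cite{DE}, Bresciani and Vistoli \cite{BV} turned it into the problem of deciding whether a finite gerbe is \emph{neutral}, that is, has a rational point. Their paper also recounts the history of the subject.

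The gerbes that arise in this way carry natural vector bundles. In \cite{BVY}, Bresciani, Vistoli and Yang call a representation $V$ of a finite group scheme $G$ \emph{neutral} if a form of $\cB G$ has a rational point as soon as it carries a form of $V$. Here is the simplest case of their results.

\begin{theorem}[{\cite[Theorem~1.1]{BVY}}]
Let $V$ be a finite-dimensional representation of a group $G$ of prime order $p$, over an algebraically closed field in which $p \neq 0$. If $p \nmid \dim V - \dim V^{G}$, then $V$ is neutral.
\end{theorem}

This is contained in Corollary~\ref{cyclic} below. Behind it is the general criterion \cite[Theorem~6.4]{BVY}, which says that a form of $\cB G$, with $G$ diagonalizable, has index prime to $p$ if it has enough line bundles. The original proof represents the gerbe by a class in flat $\rH^{2}$ and splits it into two factors. One is handled by Kummer theory. The other requires a comparison of period and index, which rests on corestriction along possibly inseparable extensions and on a Sylow argument.

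We replace all of this with two explicit covers.

\begin{enumerate}[\upshape (1)]
\item Extracting roots of trivializations of line bundles gives a gerbe $\cH \to \cG$ whose automorphism groups have order $h = |G|/|\pic \cG|$.
\item Let $\xi$ be an object of $\cH$ over a separable extension $F$ of degree $n$. The objects of $\cH$ equipped with an isomorphism with $\xi$ over $F$ form a finite scheme of degree $h^{n-1}$.
\end{enumerate}

Neither step uses commutativity or depends on the characteristic, so we get more than the original criterion.

\begin{theorem}\label{index-bound}
Let $\cG$ be a finite gerbe over a field, with geometric automorphism group scheme $G$. Then the index of $\cG$ divides a power of\/ $|G|/|\pic\cG|$.
\end{theorem}

The line bundles needed to apply the criterion come from a second theorem, \cite[Theorem~6.5]{BVY}. As printed, this lacks a hypothesis on multiplicities and is false (Example~\ref{quaternion}); the hypothesis holds wherever the theorem is used in \cite{BVY}. We prove a corrected version, Theorem~\ref{descent}, by taking the eigenlines of a single endomorphism.

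The closest earlier results are the following. Step~(1) is a geometric form of the Kummer argument in \cite[Lemma~7.1]{BVY} and \cite[Lemma~2.3]{BY}. Step~(2) implies that the prime factors of the index of a gerbe divide the order of its automorphism groups. This was known for abelian gerbes \cite[Lemma~5.1]{BVY}, and was proved by Bresciani for \'etale gerbes, using fundamental groups \cite[Lemma~A.3]{Br}. Our construction is a Weil restriction (compare \cite[\S 6]{BoV}); in the abelian case it is the geometric counterpart of dimension shifting. Our use of an endomorphism with distinct eigenvalues is borrowed from the usual construction of separable splitting fields of central simple algebras. A different approach to diagonal groups with one-dimensional eigenspaces, through normalizers and permutation modules, is due to Bresciani and Yang \cite{BY}.

\subsection*{Contents of the paper}
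Section~\ref{setup} fixes the notation and lists the standard facts that we use. The two covers are constructed in Sections~\ref{roots} and~\ref{indices}. The theorems and their corollaries are stated in Section~\ref{main}, and the theorems are proved in Section~\ref{proofs}. Section~\ref{applications} recalls the consequences for fields of moduli.

\section{General setup}\label{setup}

A \emph{finite gerbe} over a field $L$ is a nonempty algebraic stack $\cG$ of finite type over $L$ whose diagonal is finite and faithfully flat. The condition on the diagonal can be checked after extending $L$. We fix an algebraically closed field $K \supseteq L$ and an equivalence $\cG_{K} \simeq \cB_{K}G$, where $G$ is a finite group scheme over $K$; finite extensions of $L$ are taken inside $K$. The \emph{order} of $\cG$ is the order $|G|$ of the group scheme $G$. The \emph{index} of $\cG$ is the greatest common divisor of the degrees of the finite extensions $E/L$ with $\cG(E) \neq \emptyset$.

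Besides descent, we use two standard facts.

First, $\cG$ has an object over a finite \emph{separable} extension of $L$. Indeed, $\cG$ is smooth, because an embedding $G \subseteq \mathrm{GL}_{m}$ gives a smooth cover of $\cB_{K}G$ by the smooth scheme $\mathrm{GL}_{m}/G$; and a nonempty smooth scheme over $L$ has a point over a finite separable extension.

Second, global sections commute with extension of the base field. Thus, if $\cW$ is a vector bundle on $\cG$ and $W$ is the representation of $G$ corresponding to $\cW_{K}$, then
\begin{equation}\label{base-change}
\rH^{0}(\cG, \cW)\otimes_{L}K = W^{G}.
\end{equation}
In particular $\rH^{0}(\cG, \cO) = L$. Also, a line bundle with trivial character has a nonzero section; this vanishes nowhere, as one sees over $K$, so the bundle is trivial. Hence $\pic\cG$ is a subgroup of the finite group $\widehat{G}$ of characters of $G$, which we write additively. The characters in $\pic \cG$ are said to \emph{descend to $\cG$}.

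Let $V$ be a finite-dimensional representation of $G$. A \emph{$V$-form} over $L$ is a vector bundle $\cV$ on a finite gerbe $\cG$ over $L$ such that, possibly after enlarging $K$, the equivalence $\cG_{K} \simeq \cB_{K}G$ can be chosen to carry $\cV_{K}$ to $V$. We always choose it in this way. The representation $V$ is \emph{neutral} if $\cG(L) \neq \emptyset$ for every $V$-form over every field $L$.

\section{Roots of line bundles}\label{roots}

\begin{lemma}\label{root-lemma}
Let $\cG$ be a finite gerbe over $L$, and $N$ a subgroup of\/ $\pic\cG$. There is a finite gerbe $\cH$ over $L$ of order $|G|/|N|$, with a morphism $\cH \to \cG$.
\end{lemma}

\begin{proof}
Write $N$ as a direct sum of cyclic groups, generated by line bundles $\cL_{i}$ of orders $n_{i}$, and choose trivializations $s_{i}$ of $\cL_{i}^{\otimes n_{i}}$. Let $\cH$ be the stack of objects $\eta$ of $\cG$ equipped with sections $v_{i}$ of $\eta^{*}\cL_{i}$ such that $v_{i}^{\otimes n_{i}} = \eta^{*}s_{i}$. It is a torsor over $\cG$ under $D = \prod_{i}\mmu_{n_{i}}$.

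The characters of the $\cL_{i}$ define a homomorphism $\pi\colon G \to D_{K}$. This is faithfully flat, because on characters it is the inclusion $N \subseteq \widehat{G}$. So $\cH_{K} \simeq [D_{K}/G] \simeq \cB_{K}(\ker\pi)$, and $\ker \pi$ has order $|G|/|N|$.
\end{proof}

\section{Indices of finite gerbes}\label{indices}

\begin{lemma}\label{index-lemma}
Let $\cH$ be a finite gerbe of order $h$ over $L$, with an object $\xi$ over a separable extension $F/L$ of degree $n$. Then the index of $\cH$ divides $h^{n-1}$.
\end{lemma}

\begin{proof}
Let $Y$ be the stack whose objects over an $L$-scheme $S$ are the pairs $(\eta, \phi)$, where $\eta \in \cH(S)$ and $\phi$ is an isomorphism between the pullbacks of $\eta$ and $\xi$ to $S \times_{L}\spec F$.

Let $F'$ be a Galois closure of $F$, and $\xi_{1}, \dots, \xi_{n} \in \cH(F')$ the conjugates of $\xi$. If $S$ is an $F'$-scheme, then $S\times_{L}\spec F$ consists of $n$ copies of $S$, and $\phi$ is a list of isomorphisms $\phi_{i}\colon \eta \simeq (\xi_{i})_{S}$. Using $\phi_{1}$ to identify $\eta$ with $(\xi_{1})_{S}$, we get
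\[
Y_{F'} \simeq \isom(\xi_{1}, \xi_{2}) \times_{F'} \dots \times_{F'} \isom(\xi_{1}, \xi_{n}).
\]
Each factor is a finite scheme of degree $h$. By Galois descent, $Y$ is a finite scheme of degree $h^{n-1}$ over $L$; that is,
\[
h^{n-1} = \sum_{y \in Y}\operatorname{length}(\cO_{Y,y})\,[L(y):L].
\]
Since $Y$ maps to $\cH$, the index of $\cH$ divides every $[L(y):L]$.
\end{proof}

\section{The main theorems}\label{main}

In this section $G$ is diagonalizable, and $\cV \to \cG$ is a $V$-form over $L$. For a prime $p$, we write $G_{p}$ for the $p$-primary factor of $G$ and $\widehat{G}_{p}$ for its character group.

\begin{theorem}[{\cite[Theorem~6.4]{BVY}}]\label{criterion}
Let $p$ be a prime and $E/L$ a finite extension of degree prime to $p$. If\/ $\widehat{G}_{p}$ is generated by the restrictions of the characters that descend to $\cG_{E}$, then the index of $\cG$ is prime to $p$.
\end{theorem}

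Let $V = \bigoplus_{\chi}V_{\chi}$ be the eigenspace decomposition. As in \cite{BVY}, $\aut_{V}G$ is the group of automorphisms of $G$, or equivalently of $\widehat{G}$, that preserve the function $\chi \mapsto \dim V_{\chi}$, and $\Omega_{V}$ is the set of its orbits on $\widehat{G}$. For $\omega \in \Omega_{V}$, let $d_{\omega}$ be the common dimension of the $V_{\chi}$ with $\chi \in \omega$.

\begin{theorem}\label{descent}
Let $\omega \in \Omega_{V}$, and let $p$ be a prime that does not divide $d_{\omega}$.
\begin{enumerate}[\upshape (1)]
\item If $p \nmid |\omega|$, then some $\chi \in \omega$ descends to $\cG_{E}$, for a separable extension $E/L$ of finite degree prime to $p$.
\item If $p > |\omega|$, then all $\chi \in \omega$ descend to $\cG_{E}$, for a single such extension. One can take $E/L$ Galois if $p > d_{\omega}$, or if one only asks that the characters $d_{\omega}\chi$ descend.
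\end{enumerate}
\end{theorem}

In \cite[Theorem~6.5]{BVY} this is stated with no condition on $d_{\omega}$, and with $E/L$ always Galois in (2). Both parts then fail.

\begin{example}\label{quaternion}
Let $L = \mathbb{R}$ and $\cG = [\spec\mathbb{C}/C_{4}]$, where a generator of the cyclic group $C_{4}$ acts by conjugation. Then $G = \mmu_{2}$; call $\chi$ its nontrivial character. A vector bundle on $\cG$ is a complex vector space with a conjugate-linear operator $J$ such that $J^{4} = 1$, and $G$ acts through $J^{2}$. The operator $J(z,w) = (-\overline{w}, \overline{z})$ on $\mathbb{C}^{2}$ gives a form of $V = \chi\oplus\chi$. Take $p = 2$ and $\omega = \{\chi\}$. The field $\mathbb{R}$ has no nontrivial extension of odd degree, and $\chi$ does not descend to $\cG$, because the square of $z \mapsto c\overline{z}$ is multiplication by $|c|^{2} \neq -1$.
\end{example}

When $p \nmid d_{\omega}$ and $p < d_{\omega}$, we do not claim that the characters in (2) themselves descend over a Galois extension of degree prime to $p$. This makes no difference for Theorem~\ref{criterion}, where $E$ need not be Galois, and where $\chi$ and $d_{\omega}\chi$ generate the same subgroup of $\widehat{G}_{p}$.

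To obtain rational points, we combine the different primes.

\begin{proposition}\label{all-primes}
If for every prime $p$ dividing $|G|$ the hypothesis of Theorem~\ref{criterion} holds for some separable extension $E/L$, then $\cG$ is neutral.
\end{proposition}

\begin{corollary}[{\cite[Corollary~6.7]{BVY}}]
A faithful representation $V$ is neutral if every prime factor of\/ $|G|$ is larger than $\dim V$.
\end{corollary}

\begin{proof}
The characters occurring in $V$ generate $\widehat{G}$, and their orbits satisfy $1 \leq d_{\omega}|\omega| \leq \dim V$. For each $p$ dividing $|G|$, apply Theorem~\ref{descent}(2) to these orbits one after the other. Then use Proposition~\ref{all-primes}.
\end{proof}

\begin{corollary}[{\cite[Corollary~6.10]{BVY}}]\label{cyclic}
A representation $V$ of $G = \mmu_{n}$ is neutral if $p \nmid \dim V - \dim V^{\mmu_{p}}$ for every prime factor $p$ of $n$.
\end{corollary}

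\begin{proof}
The subgroup $\mmu_{p}$ is preserved by all automorphisms of $G$. Hence $\dim V - \dim V^{\mmu_{p}}$ is the sum of the numbers $d_{\omega}|\omega|$ over the orbits of characters that are nontrivial on $\mmu_{p}$. One of these numbers is prime to $p$. By Theorem~\ref{descent}(1), a character that is nontrivial on $\mmu_{p}$ descends over a separable extension of degree prime to $p$. Its restriction generates $\widehat{G}_{p}$, so Proposition~\ref{all-primes} applies.
\end{proof}

\section{The proofs}\label{proofs}

\begin{proof}[Proof of Theorems \ref{index-bound} and \ref{criterion}]
Apply Lemma~\ref{root-lemma} with $N = \pic\cG$. The index of $\cG$ divides that of $\cH$, which divides a power of $|G|/|\pic\cG|$ by Lemma~\ref{index-lemma}. This is Theorem~\ref{index-bound}.

In Theorem~\ref{criterion}, the group $\pic\cG_{E}$ surjects onto $\widehat{G}_{p}$, so $|G|/|\pic\cG_{E}|$ is prime to $p$. Thus $\cG$ has a point over an extension of $E$ of degree prime to $p$, and the degree of this field over $L$ is again prime to $p$.
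\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
Since $V$ is a sum of characters, the discriminant of the characteristic polynomial is a nonzero polynomial function on $\End_{G}V$. If $L$ is finite, we replace it with an extension of degree prime to $p$ whose cardinality exceeds the degree of this function; this is harmless, as finite extensions of finite fields are Galois. By \eqref{base-change} we have $\End_{G}V = \End(\cV)\otimes_{L}K$. So in all cases there is a $u \in \End(\cV)$ whose characteristic polynomial $f \in L[t]$ is separable.

For each root $\lambda$ of $f$, the kernel of $u - \lambda$ is a line bundle on $\cG_{L(\lambda)}$, as one checks over $K$. Call its character $\chi_{\lambda}$. Then $\chi_{\lambda}$ descends to $\cG_{L(\lambda)}$, and $V \simeq \bigoplus_{\lambda}\chi_{\lambda}$. Set
\[
f_{\chi} = \prod_{\chi_{\lambda} = \chi}(t - \lambda), \qquad f_{\omega} = \prod_{\chi \in \omega}f_{\chi},
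\]
so that $\deg f_{\chi} = \dim V_{\chi}$. Each $\sigma \in \aut(K/L)$ acts on $\pic\cG_{K} = \widehat{G}$ as a group automorphism, and $\sigma\chi_{\lambda} = \chi_{\sigma\lambda}$ because $u$ is defined over $L$. Hence $\sigma f_{\chi} = f_{\sigma\chi}$. Comparing degrees, we see that $\sigma$ acts through $\aut_{V}G$, so it preserves $\omega$. As the roots of $f$ are separable over $L$, it follows that $f_{\omega} \in L[t]$.

(1) The degree $d_{\omega}|\omega|$ of $f_{\omega}$ is prime to $p$, hence so is the degree of one of its irreducible factors. Take $E = L(\lambda)$ for a root $\lambda$ of this factor.

(2) Let $F$ be the splitting field of $f_{\omega}$, and $E_{0}$ the subfield generated over $L$ by the coefficients of the $f_{\chi}$ with $\chi \in \omega$. The group $\gal(F/L)$ permutes these polynomials, so $E_{0}/L$ is Galois of degree dividing $|\omega|!$, which is prime to $p$. Starting from $E_{0}$, adjoin a root of each $f_{\chi}$ in turn, choosing it of degree prime to $p$ as in (1). This gives $E$. If $p > d_{\omega}$ we can take $E = F$ instead, since $[F:E_{0}]$ divides a power of $d_{\omega}!$. Finally, $d_{\omega}\chi$ is the character of the line bundle $\det\ker f_{\chi}(u)$ on $\cG_{E_{0}}$.
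\end{proof}

The last proof is the classical transfer argument, applied to the covers of Section~\ref{roots}.

\begin{proof}[Proof of Proposition \ref{all-primes}]
Since $G$ is commutative, the automorphism group schemes of the objects of $\cG$ are canonically the pullbacks of one commutative group scheme $A$ over $L$. Write $A = \prod_{p}A_{p}$ for its primary decomposition.

Fix $p$ and the corresponding field $E$, and set $m_{p} = [E:L]$. By hypothesis $\pic\cG_{E}$ contains the $p$-primary part $N$ of $\widehat{G}$. Consider the $D$-torsor $\cH \to \cG_{E}$ constructed from $N$ in Lemma~\ref{root-lemma}. Automorphisms of objects act on its fibers through a homomorphism $A_{E} \to D$, which becomes $\pi$ over $K$, and therefore identifies $D$ with $(A_{p})_{E}$. So $\cH$ is an $A_{p}$-torsor over $\cG_{E}$, on whose fibers an automorphism $a$ acts as translation by its component $a_{p}$.

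Over a Galois closure of $E$, form the contracted product of the $m_{p}$ conjugates of this torsor. The Galois group permutes the factors, and the product does not depend on their order, since $A_{p}$ is commutative. So it descends to an $A_{p}$-torsor $\cT_{p} \to \cG$, on whose fibers $a$ acts by $a_{p}^{m_{p}}$.

Let $\cT$ be the fiber product of the $\cT_{p}$ over $\cG$. Since $p \nmid m_{p}$, the map $a \mapsto (a_{p}^{m_{p}})_{p}$ is an automorphism of $A$. Hence $\cT_{K} \simeq [G/G] = \spec K$, with $G$ acting by translation. Thus $\cT \simeq \spec L$, and $\cT \to \cG$ is a rational point.
\end{proof}

\section{Geometric applications}\label{applications}

The only neutrality statement used in \cite[\S 8]{BVY} is Corollary~\ref{cyclic}. It is applied there to the tangent space at a smooth marked point, and to the space of differentials of a curve. So the results of that section on fields of moduli of pointed varieties and of curves with cyclic automorphism group, \cite[Theorems 8.1 and 8.2]{BVY}, follow from the arguments above, by the deductions given there.

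\end{document}
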